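\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exl}[Thm]{Example}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Ques}[Thm]{Question}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

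\title[Toeplitz algebras of random walks]{Toeplitz C*-algebras of random walks \\ and their equivariant quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Toeplitz C*-algebra of an arbitrary irreducible random walk on a countable group. It is the C*-algebra of an \'etale groupoid built from space-time Martin kernels, and it is always of type I. Dor-On's description of its Cuntz quotient follows, with no assumption on ratio limits, support or period. For a finitely supported walk of spectral radius $\rho$ on an infinite group, we find a continuum of smallest symmetry-equivariant quotients, at least one at each level $\lambda\in[0,\rho^{-1}]$. This contradicts earlier uniqueness theorems for hyperbolic and relatively hyperbolic groups. For these groups we prove a corrected statement: uniqueness holds at each positive level, and can fail at level zero.
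\end{abstract}

\maketitle

\section{Introduction}

Many C*-algebras of combinatorial origin are defined as quotients of an algebra of creation operators, and one wants to recognize the quotient by its symmetries. The model case is that of Cuntz--Krieger algebras \cite{CK80}. For the subproduct systems of Shalit and Solel \cite{SS09}, Viselter \cite{Vis12} defined a Cuntz--Pimsner algebra and asked whether it can be recognized in this way. Stochastic matrices give subproduct systems on which the question can be tested by computation, as was done for finite matrices by Dor-On and Markiewicz \cite{DOM14,DOM17}.

Let $P$ be the random walk on a countable group $G$ induced by a probability measure $\mu$ whose support generates $G$ as a semigroup, and let $\rho$ be its spectral radius. Dor-On \cite{DO21} studied a Toeplitz algebra $\T(G,\mu)$, generated by weighted shifts $S^{(n)}_{x,y}$, and a Cuntz quotient $\cO(G,\mu)$. Viselter's algebra, which we denote by $\cO_V(G,\mu)$, lies between them. All three carry an action of $G\times\bT$. The definitions are recalled in Section \ref{s:algebras}.

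The computation of $\cO(G,\mu)$ in \cite[Theorem 1.2]{DO21} requires that $\mu$ be finitely supported and have the \emph{strong ratio limit property} (SRLP), meaning that the ratios $P^{(m)}_{x,z}/P^{(m)}_{e,z}$ converge as $m\to\infty$. This property is known, for instance, on amenable groups \cite{DS23} and for symmetric walks on hyperbolic groups \cite{Gou14}, provided that the walk is aperiodic. Salomon asked what can be said without it \cite[Remark 4.11]{DO21}. Our first result removes all the hypotheses. For an aperiodic walk, let $\mathrm{R}(G,\mu)$ be the pointwise closure of the set of all \emph{subsequential} limits of the functions $x\mapsto P^{(m)}_{x,z}/P^{(m)}_{e,z}$, for $z\in G$. Under SRLP this is the ratio-limit space of \cite{DO21,Woe21}. The definition for periodic walks is given in Section \ref{s:kernels}.

\begin{Thm}\label{t:A}
For every random walk on a countable group $G$ we have
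$$
\cO(G,\mu)\cong C(\mathrm{R}(G,\mu)\times\bT)\otimes\bK(\ell^2(G)).
$$
\end{Thm}

We obtain this by computing the Toeplitz algebra itself. The relevant space $\Omega$ is a compactification of the set of space-time Martin kernels of the walk, and it carries a partial action of a finite index subgroup $\Gamma\leq G\times\bZ$.

\begin{Thm}\label{t:B}
For every random walk on a countable group $G$, the algebra $\T(G,\mu)$ is the C*-algebra of the groupoid of a partial action of $\Gamma$ on $G\times\Omega$, and it is of type I. Its $G\times\bT$-equivariant quotients correspond bijectively to the closed invariant subsets of $\Omega$.
\end{Thm}

We also list the irreducible representations, and identify the subset of $\Omega$ that gives Viselter's algebra. Theorem \ref{t:A} has no analogue for that algebra: Example \ref{e:notliminal} gives a symmetric finitely supported walk for which $\cO_V(G,\mu)$ is not even liminal.

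We turn to symmetry-uniqueness. By a \emph{smallest equivariant quotient} we mean the quotient of $\T(G,\mu)$ by a maximal proper $G\times\bT$-invariant ideal, and we distinguish quotients by their kernels. It is stated in \cite[Theorem 1.3]{DO21} that there is only one such quotient when $P$ is a symmetric aperiodic finitely supported walk on a non-elementary hyperbolic group. Dor-On, Dussaule and Gekhtman \cite{DDG23} state the same for spectrally non-degenerate walks on relatively hyperbolic groups, and \cite[Question 5.6]{DO21} asks about general groups. It turns out that uniqueness fails for all of these walks.

\begin{Thm}\label{t:C}
Let $G$ be a countable group.
\begin{enumerate}
\item Suppose that $\mu$ is finitely supported. Each smallest equivariant quotient of $\T(G,\mu)$ has a \emph{level} $\lambda\in[0,\rho^{-1}]$, determined by the relations
\begin{equation}\label{eq:level}
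S^{(n)}_{x,x}S^{(n)*}_{x,x}=\lambda^nP^{(n)}_{x,x}\,S^{(0)}_{x,x}\qquad(n\geq1,\ P^{(n)}_{x,x}>0).
\end{equation}
If $G$ is infinite, then every level in $[0,\rho^{-1}]$ occurs. The smallest equivariant quotient is unique if and only if $G$ is finite.
\item If infinite support is allowed, then $G$ carries a random walk with a unique smallest equivariant quotient if and only if $G$ is amenable.
\end{enumerate}
\end{Thm}

The proof of \cite[Theorem 5.1]{DO21} assumes, in its last paragraph, that a proper invariant ideal of $\T(G,\mu)$ has a proper image in $\cO(G,\mu)$. This is the step that fails, since $\cO(G,\mu)$ only sees the level $\rho^{-1}$. Remark \ref{r:direct} gives a short verification of the failure which does not use our machinery. The results on ratio-limit boundaries in \cite{DDG23,Woe21} are not affected.

The correct form of the uniqueness theorem fixes the level. It then needs neither symmetry, aperiodicity nor spectral non-degeneracy.

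\begin{Thm}\label{t:D}
Let $G$ be a non-elementary relatively hyperbolic group with Bowditch boundary $\partial G$, and let $\mu$ be finitely supported. For each $\lambda\in(0,\rho^{-1}]$, the algebra $\T(G,\mu)$ has exactly one smallest equivariant quotient of level $\lambda$. It has the form
$$
C(Y_\lambda\times\bT)\otimes\bK(\ell^2(G))
$$
for a minimal compact $G$-space $Y_\lambda$. When $\lambda<\rho^{-1}$, there is an equivariant continuous surjection $Y_\lambda\to\partial G$ which is one-to-one over conical points. If $G$ is hyperbolic, then $Y_\lambda$ is the Gromov boundary for all $\lambda<\rho^{-1}$, and also for $\lambda=\rho^{-1}$ when $\mu$ is symmetric.
\end{Thm}

The range of levels cannot be enlarged. Example \ref{e:zero} gives symmetric aperiodic walks on virtually free groups with arbitrarily many smallest equivariant quotients of level zero. These are direct sums of algebras of compact operators, so the earlier uniqueness statement fails even up to abstract isomorphism. We do not classify the quotients of level zero.

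The closest earlier work, besides \cite{DO21,DDG23}, is that of Dor-On, Gekhtman and Prudnikov \cite{DGP26}. Following Lalley's study of trees \cite{Lal91}, they identify the \emph{minimal} space-time Martin boundary of a lazy finitely supported walk with the union of the minimal $\lambda$-Martin boundaries over $\lambda\in[0,\rho^{-1}]$, and use it to compute a C*-envelope. Our levels are the same parameter. To compute the Toeplitz algebra we need to control non-minimal kernels as well. We do this by showing that a kernel which is recurrent under the time shift is an eigenfunction of that shift (Theorem \ref{t:recurrence}). The proof uses exchangeability, in the manner of de Finetti's theorem. Groupoid models for algebras of weighted shifts go back to Muhly and Renault \cite{MR82} and Curto and Muhly \cite{CM85}.

Section \ref{s:walks} collects facts on random walks and their bridges. In Section \ref{s:kernels} we construct $\Omega$ and study its dynamics. Theorems \ref{t:A} and \ref{t:B} are proved in Section \ref{s:algebras}, Theorem \ref{t:C} in Section \ref{s:smallest}, and Theorem \ref{t:D} in Section \ref{s:hyperbolic}.

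\section{Random walks and their bridges.}\label{s:walks}

Throughout, $G$ is a countable group and $\mu$ is a probability measure whose support generates $G$ as a semigroup. We write $P^{(n)}_{x,y}=\mu^{*n}(x^{-1}y)$. We call $d\geq1$ a \emph{loop length} if $\mu^{*d}(e)>0$. The \emph{period} $q$ is the greatest common divisor of the loop lengths, and all large multiples of $q$ are loop lengths. The spectral radius $\rho\in(0,1]$ satisfies
\begin{equation}\label{eq:rho}
\rho=\lim_n\mu^{*qn}(e)^{1/qn}=\min\{\,s>0\mid Pf\leq sf\text{ for some }f:G\to(0,\infty)\,\},
\end{equation}
see \cite[Lemmas 1.9 and 7.2]{Woe00}. For $0<\lambda\leq\rho^{-1}$ let
$$
\cS_\lambda=\{\,f:G\to(0,\infty)\mid f(e)=1,\ \lambda Pf\leq f\,\}.
$$
By the Harnack inequality $\lambda^nP^{(n)}_{x,y}f(y)\leq f(x)$ and Fatou's lemma, $\cS_\lambda$ is compact for pointwise convergence. The group acts on it by $(gf)(x)=f(g^{-1}x)/f(g^{-1})$. We fix some $\psi\in\cS_{1/\rho}$. If $G$ is infinite and $\mu$ is finitely supported, then each $\cS_\lambda$ contains a solution of $\lambda Pf=f$ \cite[Lemma 7.6]{Woe00}.

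The next lemma uses the geometric mean argument familiar from the criticality theory of elliptic operators.

\begin{Lem}\label{l:top}
The $G$-space $\cS_{1/\rho}$ has exactly one minimal closed invariant subset.
\end{Lem}

\begin{proof}
It suffices to show that the orbit closures of any $f_1,f_2\in\cS_{1/\rho}$ meet. Put $Q=(I+\rho^{-1}P)/2$ and $\phi=\sqrt{f_1f_2}$, so that $Qf_i\leq f_i$ and $Q\phi\leq\phi$. If $Q^n\phi\leq s^n\phi$ with $s<1$, then $\phi'=\sum_{j<n}s^{-j}Q^j\phi$ satisfies $Q\phi'\leq s\phi'$, contrary to \eqref{eq:rho}. So $\sup_xQ^n\phi(x)/\phi(x)=1$ for every $n\geq1$. Now
$$
\sum_y(Q^n)_{e,y}\Big(\sqrt{(x^{-1}f_1)(y)}-\sqrt{(x^{-1}f_2)(y)}\Big)^2\leq2-2\frac{Q^n\phi(x)}{\phi(x)},
$$
and for large $n$ the weights $(Q^n)_{e,y}$ are positive on any given finite set. Hence $x^{-1}f_1$ and $x^{-1}f_2$ can be made arbitrarily close on any finite set, and compactness finishes the proof.
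\end{proof}

All paths from $e$ to $x$ have the same length modulo $q$. Denote this residue by $\kappa(x)\in\{0,\dots,q-1\}$. The \emph{space-time group} is
$$
\Gamma=\{\,(x,k)\in G\times\bZ\mid k\equiv\kappa(x)\bmod q\,\}.
$$
Its identity is $o=(e,0)$, and the central element $c=(e,q)$ generates the kernel of $\Gamma\to G$. For $a=(x,k)$ we write $\bar a=x$, $t(a)=k$ and $\pi(a)=\mu^{*k}(x)$, with $\pi(a)=0$ if $k<0$. Since $\pi(ab)\geq\pi(a)\pi(b)$, the set $\Gamma_+=\{\pi>0\}$ is a monoid. We order $\Gamma$ by setting $a\leq b$ when $a^{-1}b\in\Gamma_+$. Every $a\in\Gamma$ satisfies $c^{-j}\leq a\leq c^j$ for all large $j$. The \emph{space-time Martin kernel} with pole $w\in\Gamma_+$ is
$$
K_w(a)=\pi(a^{-1}w)/\pi(w)\qquad(a\in\Gamma).
$$

For $w=(z,m)\in\Gamma_+$, let $\bP_w$ be the law of the \emph{bridge} $X_0=e,X_1,\dots,X_m$, that is, of the walk conditioned on $X_m=z$. Then $\bP_w[X_k=x]=\pi(a)K_w(a)$ for $a=(x,k)\in\Gamma_+$ with $k\leq m$. Whenever a loop length $d$ is fixed, we write
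$$
u=(e,d),\qquad\alpha=\mu^{*d}(e),\qquad I_j=1_{\{X_{(j-1)d}=X_{jd}\}},\qquad N_l=I_1+\dots+I_l.
$$

\begin{Lem}\label{l:bridge}
Let $w=(z,m)\in\Gamma_+$ with $n=\lfloor m/d\rfloor\geq2$. Under $\bP_w$ the following hold.
\begin{enumerate}
\item The variables $I_1,\dots,I_n$ are exchangeable, $\bE_w[N_n/n]=\alpha K_w(u)$, and
$$
\Var(N_n/n)\leq\alpha^2\big(K_w(u^2)-K_w(u)^2\big)+1/n.
$$
\item If $a=(x,k)\in\Gamma_+$, $j\leq n$ and $k\leq(j-1)d$, then $\bE_w[1_{\{X_k=x\}}I_j]=\alpha\pi(a)K_w(au)$.
\item For $\delta>0$ we have
$$
\bP_w\big[\,|N_n/n-\alpha\rho^{-d}|\geq\delta\,\big]\leq2e^{-2\delta^2n}\frac{\rho^m}{\pi(w)\psi(z)}.
$$
\end{enumerate}
\end{Lem}

\begin{proof}
In the matrix product that computes a probability, the condition $I_j=1$ replaces one factor $P^d$ by the scalar $\alpha$, and $I_j=0$ replaces it by $P^d-\alpha I$. This gives (2), as well as $\bE_w[I_j]=\alpha K_w(u)$ and $\bE_w[I_iI_j]=\alpha^2K_w(u^2)$ for $i\neq j$. It also shows that a given pattern $(I_1,\dots,I_n)$ with $j$ ones has probability
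$$
\frac{\alpha^j\big((P^d-\alpha I)^{n-j}P^{m-nd}\big)_{e,z}}{\pi(w)}.
$$
This depends only on $j$, and (1) follows. The matrix $P^d-\alpha I$ is non-negative and $(P^d-\alpha I)\psi\leq(\rho^d-\alpha)\psi$. So with $\theta=\alpha\rho^{-d}\leq1$, the last display is at most $\theta^j(1-\theta)^{n-j}\rho^m/(\pi(w)\psi(z))$. Now (3) is Hoeffding's inequality for the binomial distribution \cite{Hoe63}.
\end{proof}

Fix $z$, and let $m\to\infty$ with $w=(z,m)\in\Gamma_+$. Then $\pi(w)\geq\rho^me^{-o(m)}$ by \eqref{eq:rho}, so items (1) and (3) give $K_w(u)\to\rho^{-d}$. Using two loop lengths $d$ and $d+q$, we recover the ratio theorem of Gerl \cite{Ger78}:
\begin{equation}\label{eq:gerl}
\mu^{*(m-q)}(z)/\mu^{*m}(z)\longrightarrow\rho^{-q}.
\end{equation}

\section{Space-time kernels and the ratio limit space.}\label{s:kernels}

A pointwise limit of the functions $K_w$ may take the values $0$ and $\infty$. The Toeplitz algebra only detects the region around $o$ where the limit is positive and finite, which leads to the following definition. A \emph{chain} is a finite sequence $\mathbf a=(a_0,\dots,a_n)$ in $\Gamma$ with $a_0=o$, in which consecutive terms are comparable.

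\begin{Def}
A \emph{kernel} is a function $h:\Gamma\to[0,\infty)$ with $h(o)=1$ such that
\begin{enumerate}
\item each point of $\supp h$ is the endpoint of a chain contained in $\supp h$;
\item $\pi(a^{-1}b)h(b)\leq h(a)$ whenever $a\leq b$ both lie in $\supp h$.
\end{enumerate}
For $a\leq b$ in $\supp h$ we put $\omega_h(a,b)=\omega_h(b,a)=\pi(a^{-1}b)h(b)/h(a)\in(0,1]$, and we put $\omega_h=0$ on all other pairs. We give the set of kernels the weakest topology in which the functions
$$
W_{\mathbf a}(h)=\prod_{i=1}^n\omega_h(a_{i-1},a_i)
$$
are continuous for all chains $\mathbf a$.
\end{Def}

In particular $h\mapsto h(a)$ is continuous for $a\in\Gamma_+$, because $\pi(a)h(a)=W_{(o,a)}(h)$.

\begin{Lem}\label{l:compact}
The space of kernels is compact and metrizable. We have $h_i\to h$ if and only if $\omega_{h_i}(a,b)\to\omega_h(a,b)$ for all $a\in\supp h$ and $b\in\Gamma$. In that case $h_i\to h$ pointwise on $\supp h$.
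\end{Lem}

\begin{proof}
For $a\in\supp h$, choose a chain $\mathbf a$ from $o$ to $a$ with $W_{\mathbf a}(h)>0$. For $b$ comparable with $a$, the function $h'\mapsto\omega_{h'}(a,b)$ equals $W_{(\mathbf a,b)}/W_{\mathbf a}$ near $h$. So the countably many functions $W_{\mathbf a}$ determine $h$, and the stated condition is necessary for convergence. It is sufficient because a chain that leaves $\supp h$ contains a pair $(a,b)$ with $a\in\supp h$ and $\omega_h(a,b)=0$. Pointwise convergence on $\supp h$ follows by induction along chains.

Given a sequence $h_i$, pass to a subsequence along which $\omega_{h_i}$ converges pointwise to some $\omega$. Let $C$ be the component of $o$ in the graph with edge set $\{\omega>0\}$. By induction along chains, $h_i$ converges on $C$ to a positive finite function $h$. Extended by zero, $h$ is a kernel, and $h_i\to h$ by the criterion.
\end{proof}

For $a\in\supp h$ define the kernel $h\cdot a$ by $(h\cdot a)(b)=h(ab)/h(a)$. By Lemma \ref{l:compact}, the set $\{h\mid a\in\supp h\}$ is open and $h\mapsto h\cdot a$ is continuous on it. This is a partial right action of $\Gamma$. A set of kernels is \emph{invariant} if it contains $h\cdot a$ whenever it contains $h$ and $a\in\supp h$. The closure of an invariant set is invariant. Each $K_w$ is a kernel with support $\{a\mid a\leq w\}$, and $K_w\cdot a=K_{a^{-1}w}$.

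\begin{Def}
Let $\Omega$ be the closure of $\{K_w\mid w\in\Gamma_+\}$, let $\Omega^{(m)}$ be the closure of $\{K_w\mid t(w)\geq m\}$, and let $\Omega^\infty=\bigcap_m\Omega^{(m)}$.
\end{Def}

For $h\in\Omega$ put $\ell(h)=\sup\{m\mid h\in\Omega^{(m)}\}\in[0,\infty]$. Then
\begin{equation}\label{eq:height}
\ell(h\cdot a)=\ell(h)-t(a),
\end{equation}
so $\Omega^\infty$ is invariant. The supports of kernels $h\in\Omega$ are convex:
\begin{equation}\label{eq:convex}
a\leq b\leq b'\ \text{ and }\ a,b'\in\supp h\quad\Longrightarrow\quad b\in\supp h.
\end{equation}
Indeed, we may assume $a=o$, and the inequality $h(b)\geq\pi(b^{-1}b')h(b')$ passes from the $K_w$ to their limits.

\begin{Def}
For $f\in\cS_\lambda$, the kernel $h_{\lambda,f}(x,k)=\lambda^kf(x)$ is called \emph{homogeneous of level $\lambda$}. We let $\Omega_\lambda=\{f\in\cS_\lambda\mid h_{\lambda,f}\in\Omega\}$.
\end{Def}

We have $h_{\lambda,f}\cdot(x,k)=h_{\lambda,x^{-1}f}$. So $\Omega_\lambda$ is a compact $G$-space, which we identify with a closed invariant subset of $\Omega$. It lies in $\Omega^\infty$, by \eqref{eq:height} with $a=c$.

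\begin{Prop}\label{p:logconvex}
Fix a loop length $d$, and let $\Delta(h)=h(u^2)-h(u)^2$. If $h\in\Omega^\infty$, then $\Delta(h)\geq0$. If moreover $\Delta(h)=0$, then $h(au)=h(a)h(u)$ for all $a\in\Gamma_+$.
\end{Prop}

\begin{proof}
Choose $K_{w_i}\to h$ with $t(w_i)\to\infty$, and apply Lemma \ref{l:bridge} to $w_i$. Item (1) gives $0\leq\limsup_i\Var(N_n/n)\leq\alpha^2\Delta(h)$. For $a=(x,k)\in\Gamma_+$, item (2) shows that the covariance of $1_{\{X_k=x\}}$ and $N_n/n$ tends to $\alpha\pi(a)\big(h(au)-h(a)h(u)\big)$. If $\Delta(h)=0$, this limit is zero by the Cauchy--Schwarz inequality.
\end{proof}

\begin{Thm}\label{t:recurrence}
Let $h\in\Omega$. Suppose that there are integers $n_i$ with $|n_i|\to\infty$, $c^{n_i}\in\supp h$ and $h\cdot c^{n_i}\to h$. Then $h$ is homogeneous.
\end{Thm}

\begin{proof}
If $\ell(h)$ were finite, then \eqref{eq:height} and $\ell\geq0$ would force $n_i\to-\infty$. Then $\ell(h\cdot c^{n_i})\to\infty$, and $h$ would lie in each of the closed sets $\Omega^{(m)}$. So $h\in\Omega^\infty$.

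Fix a loop length $d=qs$, so that $u=c^s$. We claim that
\begin{equation}\label{eq:claim}
\Delta(h)=0\quad\text{and}\quad u,u^{-1}\in\supp h.
\end{equation}
By \eqref{eq:convex}, the set $N=\{n\mid c^n\in\supp h\}$ meets each residue class modulo $s$ in an interval of that class. Hence $n\pm s\in N$ for all but finitely many $n\in N$. For $n\in N$ put $r(n)=(h\cdot c^n)(u)\in[0,\alpha^{-1}]$. When $n,n+s\in N$, we have $r(n)>0$ and
$$
r(n)\big(r(n+s)-r(n)\big)=\Delta(h\cdot c^n)\geq0.
$$
So $r$ is bounded and monotone along each of the finitely many intervals, and $r(n_i\pm s)-r(n_i)\to0$. It follows that $\Delta(h)=\lim_i\Delta(h\cdot c^{n_i})=0$, and that
$$
\omega_h(u^{-1},o)=\lim_i\alpha\,r(n_i-s)=\lim_i\alpha\,r(n_i)=\omega_h(o,u).
$$
For large $i$ we have $u\leq c^{n_i}$ or $c^{n_i}\leq u^{-1}$. By \eqref{eq:convex}, one of $u$ and $u^{-1}$ lies in $\supp h$, and by the last display both do. This proves \eqref{eq:claim}.

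Since $c$ is central, each translate $h\cdot a$ also satisfies the hypothesis of the theorem, and therefore \eqref{eq:claim}. So $\supp h$ is invariant under multiplication by $u^{\pm1}$. Proposition \ref{p:logconvex}, applied to $h\cdot a$, gives $h(bu)/h(b)=h(au)/h(a)$ for all $a\leq b$ in $\supp h$. Following chains, we see that this ratio is constant on $\supp h$.

Now use two loop lengths $d$ and $d+q$. We find that $\supp h$ is invariant under $c^{\pm1}$, and that $h(ac)=\lambda^qh(a)$ for some $\lambda>0$. By \eqref{eq:convex} the support is all of $\Gamma$, so $h(x,k)=\lambda^kf(x)$ for a positive function $f$. Finally, $\sum_y\mu(y)K_w(y,1)\leq1$ for every $w$. By Fatou's lemma the same inequality holds for all translates of $h$, which says that $\lambda Pf\leq f$.
\end{proof}

A continuous self-map of a non-empty compact metric space has a recurrent point, by Birkhoff's theorem. This gives the following.

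\begin{Cor}\label{c:birkhoff}
Let $M\subseteq\Omega$ be non-empty and closed, and let $j\neq0$. If $c^j\in\supp h$ and $h\cdot c^j\in M$ for every $h\in M$, then $M$ contains a homogeneous kernel.
\end{Cor}

For lazy finitely supported walks, the next statement can also be deduced from \cite{DGP26}.

\begin{Prop}\label{p:nonempty}
If $\cS_\lambda$ contains a solution of $\lambda Pf=f$, then $\Omega_\lambda\neq\emptyset$.
\end{Prop}

\begin{proof}
Let $\nu_m$ be the probability measure on $\Omega^{(m)}$ that gives mass $\lambda^m\mu^{*m}(z)f(z)$ to $K_{(z,m)}$. For $jd\leq m$ we have
$$
\int h(u^j)\,d\nu_m(h)=\sum_z\lambda^m\mu^{*(m-jd)}(z)f(z)=\lambda^{jd}.
$$
A weak* cluster point $\nu$ of $(\nu_m)$ is carried by $\Omega^\infty$ and satisfies
$$
\int\Delta(h)\,d\nu+\int\big(h(u)-\lambda^d\big)^2\,d\nu=0.
$$
Both integrands are non-negative on $\Omega^\infty$, so the closed set
$$
M=\{\,h\in\Omega^\infty\mid\Delta(h)=0,\ h(u)=\lambda^d\,\}
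$$
is non-empty. By Proposition \ref{p:logconvex}, each $h\in M$ satisfies $h(u^j)=\lambda^{jd}$ for all $j\geq0$, so $h\cdot u\in M$. Now apply Corollary \ref{c:birkhoff}.
\end{proof}

\begin{Def}\label{d:ratio}
The \emph{ratio-limit space} $\mathrm{R}(G,\mu)\subseteq\Omega$ is the closure of the set of all limits $\lim_iK_{(z,m_i)}$ with $z\in G$ fixed and $m_i\to\infty$.
\end{Def}

\begin{Prop}\label{p:ratio}
The space $\mathrm{R}(G,\mu)$ is a non-empty closed invariant subset of $\Omega_{1/\rho}$. It is the pointwise closure of the set of all functions of the form
$$
f(x)=\lim_i\rho^{\kappa(x)}P^{(m_i-\kappa(x))}_{x,z}\big/P^{(m_i)}_{e,z},\qquad z\in G,\quad m_i\to\infty.
$$
\end{Prop}

\begin{proof}
Invariance follows from $K_w\cdot a=K_{a^{-1}w}$. Let $w=(z,m)$ with $z$ fixed and $m\to\infty$. If $c^{-j}\leq a\leq c^j$, then
$$
\pi(a^{-1}c^j)K_w(c^j)\leq K_w(a)\leq K_w(c^{-j})/\pi(c^ja).
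$$
By \eqref{eq:gerl}, $K_w(a)$ stays bounded away from $0$ and $\infty$, and $K_w(ac)/K_w(a)\to\rho^{-q}$. So every limit has full support, is a pointwise limit, and is homogeneous of level $\rho^{-1}$. Evaluating it at $(x,\kappa(x))$ gives the formula.
\end{proof}

For $q=1$ this is the space described in the introduction. Under SRLP it is the closure of the functions $H(\cdot,z)=\lim_mP^{(m)}_{\cdot,z}/P^{(m)}_{e,z}$, which is the space defined in \cite[Section 3]{DO21}.

\section{Toeplitz C*-algebras and their quotients.}\label{s:algebras}

We recall the definitions from \cite{DO21}. The Fock space $\F_P$ has an orthonormal basis of vectors $e^{(m)}_{y,z}$, where $m\geq0$ and $P^{(m)}_{y,z}>0$. Those with a fixed $z$ span the subspace $\F_{P,z}$. The \emph{Toeplitz algebra} $\T(G,\mu)$ is the C*-algebra generated by the operators
$$
S^{(n)}_{x,y}e^{(m)}_{y',z}=\delta_{y,y'}\sqrt{\frac{P^{(n)}_{x,y}P^{(m)}_{y,z}}{P^{(n+m)}_{x,z}}}\;e^{(n+m)}_{x,z}\qquad(n\geq0,\ P^{(n)}_{x,y}>0).
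$$
We write $p_x=S^{(0)}_{x,x}$. The group $G\times\bT$ acts by $\Lambda_{g,\zeta}(S^{(n)}_{x,y})=\zeta^nS^{(n)}_{gx,gy}$. Let $Q^{[m,\infty)}$ be the projection onto the basis vectors of degree at least $m$. There are two invariant ideals
$$
\I=\{\,T\in\T(G,\mu)\mid\lim_m\|TQ^{[m,\infty)}\|=0\,\},\qquad\J=\T(G,\mu)\cap\prod_{z\in G}\bK(\F_{P,z}),
$$
and we set $\cO_V(G,\mu)=\T(G,\mu)/\I$ and $\cO(G,\mu)=\T(G,\mu)/\J$. For finitely supported $\mu$, it is shown in \cite[Section 5]{DO21} that $\cO_V(G,\mu)$ is Viselter's Cuntz--Pimsner algebra of the associated subproduct system.

Let $\cG=\{(x,h,a)\in G\times\Omega\times\Gamma\mid a\in\supp h\}$. The arrow $(x,h,a)$ has range $(x,h)$ and source $(x\bar a,h\cdot a)$, and the product is
$$
(x,h,a)(x\bar a,h\cdot a,b)=(x,h,ab).
$$
This is a second countable locally compact Hausdorff \'etale groupoid with unit space $G\times\Omega$. The sets $B_{x,a}=\{(x,h,a)\mid h\in\Omega,\ a\in\supp h\}$ are open bisections. For $a\in\Gamma_+$ define $\phi_{x,a}\in C_0(B_{x,a})\subseteq C^*_r(\cG)$ by
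$$
\phi_{x,a}(x,h,a)=\sqrt{\pi(a)h(a)}.
$$

\begin{Thm}\label{t:groupoid}
There is an isomorphism $C^*_r(\cG)\cong\T(G,\mu)$ which sends $\phi_{x,(x^{-1}y,n)}$ to $S^{(n)}_{x,y}$. Under it, $F\in C_0(G\times\Omega)$ acts on $e^{(m)}_{y,z}$ as the scalar $F(y,K_{(y^{-1}z,m)})$.
\end{Thm}

\begin{proof}
The arrows with source $(z,K_o)$ are the triples $(y,K_b,b)$ with $b=(y^{-1}z,m)\in\Gamma_+$. Matching such an arrow with $e^{(m)}_{y,z}$, we may let the regular representation at $(z,K_o)$ act on $\F_{P,z}$. For $a=(x^{-1}y,n)\in\Gamma_+$ we have
$$
(x,K_{ab},a)(y,K_b,b)=(x,K_{ab},ab),\qquad\phi_{x,a}(x,K_{ab},a)=\sqrt{\pi(a)\pi(b)/\pi(ab)}.
$$
So $\phi_{x,a}$ acts as $S^{(n)}_{x,y}$, and functions on the unit space act as stated. The orbits of the units $(z,K_o)$ together form the dense set $G\times\{K_w\mid w\in\Gamma_+\}$. Since the conditional expectation onto $C_0(G\times\Omega)$ is faithful, the direct sum of these representations is faithful on $C^*_r(\cG)$.

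It remains to show that the $\phi_{x,a}$ generate $C^*_r(\cG)$. Given $x\in G$ and a chain $\mathbf a=(a_0,\dots,a_n)$, form the product $\phi_{x,\mathbf a}=\phi_{x,o}\phi_1\cdots\phi_n$, where
$$
\phi_i=\phi_{x\bar a_{i-1},\,a_{i-1}^{-1}a_i}\ \text{ if }a_{i-1}\leq a_i,\qquad\phi_i=\phi^*_{x\bar a_i,\,a_i^{-1}a_{i-1}}\ \text{ otherwise}.
$$
This product lies in $C_0(B_{x,a_n})$, and its value at $(x,h,a_n)$ is $\sqrt{W_{\mathbf a}(h)}$. Hence $\phi_{x,\mathbf a}\phi_{x,\mathbf a}^*=1_{\{x\}}\otimes W_{\mathbf a}$. By the Stone--Weierstrass theorem these functions generate $C_0(G\times\Omega)$. As $\mathbf a$ runs over the chains ending at $a$, the functions $\phi_{x,\mathbf a}$ have no common zero on $B_{x,a}$. A partition of unity now shows that the generated algebra contains $C_c(B_{x,a})$, and therefore $C_c(\cG)$.
\end{proof}

From now on we identify the two algebras. The action becomes
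$$
(\Lambda_{g,\zeta}F)(x,h,a)=\zeta^{t(a)}F(g^{-1}x,h,a).
$$

We will use the following known facts. Suppose that a second countable locally compact Hausdorff \'etale groupoid $\mathcal H$ has discrete orbits and abelian isotropy groups. Then $\mathcal H$ is amenable and $C^*(\mathcal H)=C^*_r(\mathcal H)$ is of type I; see \cite{Cla07} and \cite[Proposition 4.8]{CN24}. If one unit is chosen in each orbit, then the irreducible representations are, up to equivalence, exactly those induced from characters of the isotropy groups at the chosen units \cite{Cla07,IW09}. If $U$ is an open invariant set of units with complement $Z$, then the quotient by the ideal generated by $C_0(U)$ is $C^*_r(\mathcal H|_Z)$ \cite[Chapter 10]{Sim20}.

For a closed invariant set $Y\subseteq\Omega$ write $\T_Y=C^*_r(\cG|_{G\times Y})$. The next result, together with Theorem \ref{t:groupoid}, contains Theorem \ref{t:B}.

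\begin{Thm}\label{t:structure}
For every random walk the following hold.
\begin{enumerate}
\item The groupoid $\cG$ is amenable and $\T(G,\mu)$ is of type I.
\item Up to equivalence, the irreducible representations of $\T(G,\mu)$ are as follows. There is a circle of them on $\ell^2(G)$ for each homogeneous kernel in $\Omega$. There is one on $\ell^2(\supp h)$, the regular representation, for each orbit of units $(x,h)$ with $h$ not homogeneous.
\item The map $Y\mapsto\T_Y$ is a bijection from the closed invariant subsets of $\Omega$ onto the $G\times\bT$-equivariant quotients of $\T(G,\mu)$.
\item We have $\cO_V(G,\mu)=\T_{\Omega^\infty}$ and $\cO(G,\mu)=\T_{\mathrm{R}(G,\mu)}$.
\end{enumerate}
\end{Thm}

\begin{proof}
The orbit of $(x,h)$ meets the open set $\{x\}\times\Omega$ in the points $(x,h\cdot c^n)$ with $c^n\in\supp h$. If $h$ is homogeneous, this is a single point, the isotropy group is $\langle c\rangle\cong\bZ$, and the orbit contains exactly one point over each element of $G$. If $h$ is not homogeneous, then Theorem \ref{t:recurrence} shows that the isotropy group is trivial and that $(x,h)$ is isolated in its orbit. So all orbits are discrete, and (1) and (2) follow from the facts above.

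For (3), the conditional expectation onto $C_0(G\times\Omega)$ is given by the norm convergent sum
$$
E(T)=\sum_{x\in G}p_x\Big(\int_\bT\Lambda_{e,\zeta}(T)\,d\zeta\Big)p_x,
$$
as one checks on $C_c(\cG)$. So $E$ maps an invariant ideal $J$ into itself. Write $J\cap C_0(G\times\Omega)=C_0(U)$. The open set $U$ is invariant under $\cG$ and under left translation by $G$, so its complement is $G\times Y$ for a closed invariant $Y\subseteq\Omega$. If $T\in J$, then $E(T^*T)$ vanishes on $G\times Y$, so $T$ has zero image in $\T_Y$. Conversely, the kernel of $\T(G,\mu)\to\T_Y$ is generated by $C_0(U)\subseteq J$. Hence $J$ is this kernel. Distinct sets $Y$ clearly give distinct invariant ideals.

For (4), let $F\in C(\Omega)$. The operator $1_{\{e\}}\otimes F$ is diagonal, with eigenvalue $F(K_{(z,m)})$ on $e^{(m)}_{e,z}$ and zero on the other basis vectors. It lies in $\I$ exactly when $F(K_{(z,m)})\to0$ uniformly in $z$, that is, when $F$ vanishes on $\Omega^\infty$. It lies in $\J$ exactly when $F(K_{(z,m)})\to0$ for each $z$, that is, when $F$ vanishes on $\mathrm{R}(G,\mu)$. Now apply (3).
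\end{proof}

\begin{Prop}\label{p:homogeneous}
Let $Y\subseteq\Omega_\lambda$ be closed and invariant. Then $\T_Y\cong C(Y\times\bT)\otimes\bK(\ell^2(G))$, and $S^{(n)}_{x,y}$ is mapped to the function
$$
(f,\zeta)\longmapsto\sqrt{\lambda^nP^{(n)}_{x,y}\frac{f(y)}{f(x)}}\;\zeta^{(n+\kappa(x)-\kappa(y))/q}\,E_{x,y},
$$
where the $E_{x,y}$ are the standard matrix units.
\end{Prop}

\begin{proof}
The map
$$
\big(x,h_{\lambda,f},(x^{-1}y,n)\big)\longmapsto\Big(xf,\ \frac{n+\kappa(x)-\kappa(y)}{q},\ (x,y)\Big)
$$
is an isomorphism of $\cG|_{G\times Y}$ onto the product of the space $Y$, the group $\bZ$ and the pair groupoid $G\times G$. The formula follows from $f(x^{-1}y)=(xf)(y)/(xf)(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
Combine Theorem \ref{t:structure}(4) with Propositions \ref{p:ratio} and \ref{p:homogeneous}.
\end{proof}

One might expect Viselter's algebra to be Morita equivalent to a commutative algebra as well, or at least to be liminal. The next example shows that it need not be. It has points that can be reached by two routes, the longer of which is much more likely.

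\begin{Exl}\label{e:notliminal}
We use a variant of a group of Hall \cite{Hal54}. Let $H_0$ be the central extension of $\bigoplus_{\bZ}\bZ/2$ by $\bigoplus_{l\geq1}\bZ/2$ that is generated by involutions $b_i$, $i\in\bZ$, with $[b_i,b_j]=z_{|i-j|}$ for $i\neq j$. Here the $z_l$ form the standard basis of the central subgroup. Let $H=H_0\rtimes\langle\tau\rangle$, where $\tau b_i\tau^{-1}=b_{i+1}$. Then $H$ is generated by $b=b_0$ and $\tau^{\pm1}$, and $z_l=(b\tau^lb\tau^{-l})^2$ is a word of length $4l+4$.

Conversely, a word representing a product of basis elements that includes $z_l$ has length at least $4l+4$. To see this, rewrite it as a product of letters $b_i$. Each of them occurs an even number of times, and for some $i$ the number of inversions between $b_i$ and $b_{i+l}$ is odd. The subword in these two letters has at least four blocks, since otherwise one letter forms a single block of even length. So the closed path traced by the exponent of $\tau$ crosses $[i,i+l]$ at least four times.

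Put $\varepsilon=10^{-4}$. Let $\tilde\mu$ be the measure on $H\times H$ that gives mass $\varepsilon$ to each of the three generators of the first factor, and mass $(1-3\varepsilon)/4>1/5$ to the identity and to each generator of the second factor. We choose integers $k_1<l_1<k_2<l_2<\cdots$ inductively, writing $Z_n$ for the central subgroup generated by the elements $(z_{k_j},z_{l_j})$ with $j\leq n$. Given $Z_{n-1}$, take $k=k_n=l_{n-1}+1$, where $l_0=0$, and put
$$
A_m=\tilde\mu^{*m}\big((z_k,e)Z_{n-1}\big).
$$
We have $A_{4k+4}\geq\varepsilon^{4k+4}$ and $A_m/5\leq A_{m+1}\leq1$. So the ratios $5A_{m+1}/A_m$ with $4k+4\leq m<12k+4$ are all at least $1$, and their product is at most $(5/\varepsilon)^{8k}$. Hence we can choose $l=l_n$ with $2k<l\leq3k$ and $A_{4l+3}\leq(5/\varepsilon)^8A_{4l+2}$.

Let $G=(H\times H)/\bigcup_nZ_n$, let $\mu$ be the image of $\tilde\mu$, and let $y_n$ be the image of $(z_{k_n},e)$. The measure $\mu$ is symmetric and finitely supported, with $\mu(e)>0$. By the length bound in the second factor, $\mu^{*m}(y_n)=A_m$ for $m\leq4l+3$. By the length bound in the first factor, $A_{4l+3}\leq2^{12k+3}(3\varepsilon)^{4k}$. On the other hand $y_n$ is also the image of $(e,z_l)$, so $\mu^{*(4l+4)}(y_n)\geq5^{-12k-4}$. For $w_n=(y_n,4l_n+3)$ we get
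$$
K_{w_n}(c)\geq(\varepsilon/5)^8,\qquad K_{w_n}(c^{-1})\geq10^{-4}(3000\,\varepsilon)^{-4k_n}\longrightarrow\infty.
$$
A cluster point $h\in\Omega^\infty$ of the $K_{w_n}$ therefore has $c\in\supp h$ and $c^{-1}\notin\supp h$. It is not homogeneous, and by Proposition \ref{p:logconvex} its support contains $c^j$ for all $j\geq0$. So the regular representation at $(e,h)$ is an irreducible representation of $\cO_V(G,\mu)$ in which $p_e$ has infinite rank. Hence $\cO_V(G,\mu)$ is not liminal.
\end{Exl}

\section{Smallest equivariant quotients.}\label{s:smallest}

By Theorem \ref{t:structure}, the smallest equivariant quotients of $\T(G,\mu)$ are the algebras $\T_Y$, where $Y$ runs over the \emph{minimal sets} of $\Omega$, that is, its minimal non-empty closed invariant subsets. Every non-empty closed invariant set contains a minimal one. So there is a largest proper invariant ideal, as in \cite{DO21}, if and only if $\Omega$ has only one minimal set.

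A minimal set that meets $\Omega_\lambda$ is contained in it, and we then say that it has \emph{level $\lambda$}. Its quotient is given by Proposition \ref{p:homogeneous}. A minimal set with no homogeneous kernel is said to have \emph{level zero}. By Lemma \ref{l:top} and Proposition \ref{p:ratio}, there is always exactly one minimal set of level $\rho^{-1}$.

\begin{proof}[Proof of Theorem \ref{t:C}]
(1) Let $\mu$ be finitely supported. Only finitely many $w\in\Gamma_+$ have $t(w)<m$, so every point of $\Omega\setminus\Omega^\infty$ is of the form $K_w$. The orbit closure of $K_w$ contains the cluster points of $K_w\cdot c^{-n}=K_{c^nw}$, and these lie in $\Omega^\infty$. Hence every minimal set $Y$ is contained in $\Omega^\infty$.

For a loop length $d$, the element $S^{(d)}_{x,x}S^{(d)*}_{x,x}$ is the function $(x,h)\mapsto\alpha h(u)$ on $\{x\}\times\Omega$. So \eqref{eq:level} holds in $\T_Y$ when $Y\subseteq\Omega_\lambda$. Suppose that $h_0(u)>0$ for some $h_0\in Y$ and some loop length. By Proposition \ref{p:logconvex}, the closed set $\{h\in Y\mid h(u)\geq h_0(u)\}$ is mapped into itself by $h\mapsto h\cdot u$. By Corollary \ref{c:birkhoff}, $Y$ has positive level. Thus $h(u)=0$ on minimal sets of level zero, and \eqref{eq:level} holds for them with $\lambda=0$.

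If $G$ is infinite, then $\Omega_\lambda\neq\emptyset$ for all $\lambda\in(0,\rho^{-1}]$ by Proposition \ref{p:nonempty}, so every positive level occurs. The set
$$
\bigcap_{\varepsilon>0}\overline{\bigcup_{0<\lambda<\varepsilon}\Omega_\lambda}
$$
is non-empty, closed and invariant, and $h(u)=0$ on it. So it contains a minimal set of level zero. If $G$ is finite, then $\Omega^\infty=\mathrm{R}(G,\mu)$ by definition. All minimal sets then have level $\rho^{-1}$, so there is only one.

(2) If $G$ is not amenable, then $\rho<1$ for every $\mu$, by the theorem of Kesten and Day \cite{Kes59,Day64}. Proposition \ref{p:nonempty} for the constant function shows that level $1$ occurs. So does level $\rho^{-1}$, and uniqueness fails.

Now let $G$ be amenable. Take a symmetric probability measure $\nu$ with full support, and put $\mu=\sum_{j\geq1}b_j\nu^{*j}$, where $b_j=1/(j(j+1))$. By Kesten's theorem $\rho=1$. If $m$ positive integers add up to $j$, then one of them is at least $j/m$. So the convolution powers of the sequence $b$ satisfy
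$$
(b^{*m})_j\leq m\max_{i\geq j/m}b_i\leq m^3b_j.
$$
It follows that $\mu^{*m}\leq m^3\mu$, and hence that $\mu^{*(n+m)}\leq(m+1)^3\mu^{*n}$ for $n\geq1$. Therefore $K_w(c^{-m})\leq(m+1)^3$ for all $w\in\Gamma_+$ and $m\geq1$. By continuity,
$$
\omega_h(c^{-m},o)\geq\pi(c^m)/(m+1)^3>0\qquad(h\in\Omega).
$$
So $c^{-m}\in\supp h$ and $h(c^{-m})\leq(m+1)^3$ for every $h\in\Omega$. By Corollary \ref{c:birkhoff} with $j=-1$, every minimal set has a positive level $\lambda$. This level satisfies $\lambda^{-m}\leq(m+1)^3$ for all $m$, so $\lambda=1=\rho^{-1}$. Hence there is only one minimal set.
\end{proof}

Since Theorem \ref{t:C} contradicts earlier statements, we add a direct check.

\begin{Rmk}\label{r:direct}
Let $G$ be infinite and let $\mu$ be finitely supported with $\mu(e)>0$. Let $\J_0$ be the closed ideal generated by the operators $S^{(1)}_{y,y}$, $y\in G$. It is $G\times\bT$-invariant. Write $\dist(y,z)$ for the least $n$ with $P^{(n)}_{y,z}>0$. The number
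$$
\big\|S^{(1)}_{y,y}e^{(m)}_{y,z}\big\|^2=\mu(e)P^{(m)}_{y,z}\big/P^{(m+1)}_{y,z}
$$
is the expected proportion of steps equal to $e$ in a bridge of length $m+1$ from $y$ to $z$. So it is at most $1-\dist(y,z)/(m+1)$.

Choose $z_m$ with $\dist(e,z_m)=m$. A fixed monomial in the generators and their adjoints maps $e^{(m)}_{e,z_m}$ to a bounded multiple of $e^{(m+k)}_{y,z_m}$, with $y$ and $k$ independent of $m$, and $\dist(y,z_m)\geq m-\dist(e,y)$. Hence $\|Te^{(m)}_{e,z_m}\|\to0$ for every $T\in\J_0$. In particular $p_e\notin\J_0$, so $\J_0$ is proper.

On the other hand, $S^{(1)*}_{y,y}S^{(1)}_{y,y}-\mu(e)\rho^{-1}p_y\in\J$ by Gerl's theorem \eqref{eq:gerl}. So $\J_0+\J=\T(G,\mu)$, and no proper ideal contains both of the proper invariant ideals $\J_0$ and $\J$.
\end{Rmk}

\section{Relatively hyperbolic groups.}\label{s:hyperbolic}

In this section $G$ is a non-elementary relatively hyperbolic group and $\mu$ is finitely supported. Let $|x|$ be the word length for the generating set $\supp\mu\cup(\supp\mu)^{-1}$, and let $B_r$ be the ball of radius $r$ about $e$. The Bowditch compactification $\overline G=G\sqcup\partial G$ is a compact metrizable $G$-space, and we fix a metric $D$ on it. We use three known facts \cite{Bow12,Gera12}.

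\begin{enumerate}
\item[(H1)] The action of $G$ on $\partial G$ is minimal.
\item[(H2)] There is $\eta\in(0,1)$ with the following property. For each $\varepsilon>0$ there is $\delta>0$ such that $D(x_0,x_n)<\varepsilon$ whenever $x_0,\dots,x_n\in G$ satisfy $|x_j^{-1}x_{j+1}|\leq1$ and $\sum_j\eta^{|x_j|}<\delta$. This is the uniform continuity of Gerasimov's Floyd map.
\item[(H3)] Conical points exist. For a conical point $\xi$ there are $g_n\in G$ and distinct $\xi_+,\xi_-\in\partial G$ such that $g_n\xi\to\xi_+$ and $g_nx\to\xi_-$ for every $x\in G$. A hyperbolic group is hyperbolic relative to the trivial subgroup. In that case $\partial G$ is the Gromov boundary and all its points are conical.
\end{enumerate}

Fix $0<\lambda<\rho^{-1}$. In this section we call $f$ \emph{harmonic} if it is positive and $\lambda Pf=f$. For harmonic $f$, let $\bP^f_x$ be the law of the Markov chain started at $x$ with transition probabilities $\lambda P_{y,y'}f(y')/f(y)$. We have $P^{(T)}_{x,y}\leq\rho^T\psi(x)/\psi(y)$. By the Harnack inequality, $f$ and $\psi$ change by a bounded factor along each edge of the Cayley graph. So there is a constant $C$, independent of $f$, with
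\begin{equation}\label{eq:escape}
\bP^f_x\big[\,|X_T|\leq r\,\big]\leq C^r(\lambda\rho)^T\qquad(r\geq1,\ |x|\leq r).
\end{equation}
Take $r=\varepsilon_0T$ with $C^{\varepsilon_0}\lambda\rho<1$. By the Borel--Cantelli lemma and (H2), $X_T$ converges almost surely to a point $X_\infty\in\partial G$. Moreover, for each $\varepsilon>0$,
\begin{equation}\label{eq:uniform}
\lim_{s\to\infty}\ \sup_f\ \bP^f_e\big[D(X_s,X_\infty)>\varepsilon\big]=0.
\end{equation}

Let $\cC_\xi$ be the set of harmonic $f$ for which $X_\infty=\xi$ almost surely. By irreducibility this condition does not depend on the starting point, and left translation by $g$ carries $\cC_\xi$ to $\cC_{g\xi}$. The next lemma is a version of the inequalities of Ancona \cite{Anc88} and of Gekhtman, Gerasimov, Potyagailo and Yang \cite{GGPY21}. We include a proof of the form that we need.

\begin{Lem}\label{l:conical}
If $\xi$ is conical, then any two functions in $\cC_\xi$ are proportional.
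\end{Lem}

\begin{proof}
Choose an integer $L$ such that $\sum_{T\geq Lr}C^r(\lambda\rho)^T\leq2^{-r}$ for all integers $r\geq1$. Apply \eqref{eq:escape} at the first entrance to $B_r$. We see that, from any starting point, the chain spends more than $Lr$ units of time in $B_r$ with probability at most $2^{-r}$. So with probability at least $1/2$, it spends at most $Lr$ units of time in $B_r$ for every $r\geq2$. If it also avoids $B_{r_0}$, then $\sum_T\eta^{|X_T|}\leq\sum_{r>r_0}Lr\eta^r$.

By (H2), for each $\varepsilon>0$ there is therefore an $r_0$ with the following property. If $\xi'\in\partial G$, $f\in\cC_{\xi'}$ and $D(x,\xi')>\varepsilon$, then the chain started at $x$ visits $B_{r_0}$ with probability at least $1/2$. Its expected number of visits to $y$ is $G(x,y|\lambda)f(y)/f(x)$, where $G(x,y|\lambda)=\sum_n\lambda^nP^{(n)}_{x,y}$. Using the Harnack inequality on $B_{r_0}$, we get
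$$
C_\varepsilon^{-1}\leq G(x,e|\lambda)\frac{f(e)}{f(x)}\leq G(e,e|\lambda)<\infty,
$$
with $C_\varepsilon$ independent of $f$, $x$ and $\xi'$. Consequently there is $C'_\varepsilon$ such that
$$
f_1(x)/f_1(y)\leq C'_\varepsilon\,f_2(x)/f_2(y)
$$
whenever $f_1,f_2\in\cC_{\xi'}$ and both $x$ and $y$ are at distance more than $\varepsilon$ from $\xi'$.

Now let $f_1,f_2\in\cC_\xi$ and $x\in G$. Take $g_n$ as in (H3), and $\varepsilon=D(\xi_+,\xi_-)/2$. For large $n$, apply the last inequality to the translates of $f_1,f_2$ by $g_n$, at the points $g_nx$ and $g_n$. We obtain $f_1(x)/f_1(e)\leq C'_\varepsilon f_2(x)/f_2(e)$. So any two functions in $\cC_\xi$ have a ratio bounded away from $0$ and $\infty$.

Put $b=\inf f_2/f_1$ and $f=f_2-bf_1$. If $f\neq0$, then $f$ is harmonic by irreducibility. Since $f\leq f_2$, the measure $\bP^f_e$ is dominated by a multiple of $\bP^{f_2}_e$, so $f\in\cC_\xi$. But then $\inf f/f_1>0$, contrary to the choice of $b$.
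\end{proof}

To apply this we must show that a limit of bridges selects a single boundary point. The reason is that a bridge which stays close to its starting point completes loops at the rate belonging to the top level, and exchangeability does not allow this below the top level.

\begin{Lem}\label{l:ballistic}
Each $f\in\Omega_\lambda$ lies in $\cC_{\beta(f)}$ for a unique $\beta(f)\in\partial G$. The map $\beta:\Omega_\lambda\to\partial G$ is continuous and equivariant.
\end{Lem}

\begin{proof}
Choose $w_i=(z_i,m_i)$ with $m_i\to\infty$, $K_{w_i}\to h_{\lambda,f}$ and $z_i\to\xi\in\overline G$. Since $\mu$ is finitely supported, the identity $\sum_y\mu(y)K_{w_i}(y,1)=1$ and its translates pass to the limit, so $f$ is harmonic. For each $s$, the law of $X_s$ under $\bP_{w_i}$ converges to its law under $\bP^f_e$.

Fix a loop length $d$. Put $\theta=\alpha\rho^{-d}$, and choose $\delta>0$ with $\alpha\lambda^d<\theta-2\delta$. Let $n_i=\lfloor m_i/d\rfloor$ and $A_i=\{N_{n_i}\leq(\theta-2\delta)n_i\}$. By Lemma \ref{l:bridge}(1) and Chebyshev's inequality, $\bP_{w_i}[A_i]\to1$.

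Let $2d\leq T\leq m_i$ and $l=\lfloor T/d\rfloor$. By exchangeability, given $N_{n_i}$, the variables $I_1,\dots,I_l$ are a sample without replacement. Hoeffding's inequality for such samples \cite[Section 6]{Hoe63} gives
$$
\bP_{w_i}\big[A_i\cap\{N_l\geq(\theta-\delta)l\}\big]\leq e^{-2\delta^2l}.
$$
Given $X_T=y$, the first $T$ steps have law $\bP_{(y,T)}$. So by Lemma \ref{l:bridge}(3),
$$
\bP_{w_i}\big[N_l<(\theta-\delta)l\ \big|\ X_T=y\big]\leq2e^{-2\delta^2l}\frac{\rho^T}{\mu^{*T}(y)\psi(y)}.
$$
Suppose that $|y|\leq\varepsilon_1T$, with $\varepsilon_1$ small. We can reach $y$ in $O(|y|)$ steps and spend the remaining time, which is a multiple of $q$ and at least $T/2$, in a loop. By \eqref{eq:rho} and the Harnack inequality,
$$
\mu^{*T}(y)\psi(y)\geq\rho^Te^{-C_1\varepsilon_1T-o(T)},
$$
where $C_1$ depends only on $\mu$ and the error term is uniform in $y$. Fix $\varepsilon_1$ so small that also $C_1\varepsilon_1<\delta^2/d$. Then there is $T_0$, independent of $i$, such that
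$$
\bP_{w_i}\big[A_i\cap\{|X_T|\leq\varepsilon_1T\}\big]\leq3e^{-\delta^2\lfloor T/d\rfloor}\qquad(T_0\leq T\leq m_i).
$$
Sum this over $T\geq s$, and apply (H2) to the path $X_s,\dots,X_{m_i}=z_i$. For every $\varepsilon>0$ we obtain
$$
\bP^f_e\big[D(X_s,\xi)>\varepsilon\big]\leq\limsup_i\bP_{w_i}\big[D(X_s,z_i)>\varepsilon\big]\xrightarrow[s\to\infty]{}0.
$$
So $X_\infty=\xi$ almost surely. Hence $\xi\in\partial G$ and $f\in\cC_\xi$.

Uniqueness and equivariance of $\beta$ are clear. Given $\varepsilon>0$, use \eqref{eq:uniform} to choose $s$ with $\bP^f_e[D(X_s,\beta(f))\leq\varepsilon]>2/3$ for all $f\in\Omega_\lambda$. If $f'$ is close enough to $f$, then the two laws of $X_s$ are within $1/3$ in total variation. Some point is then within $\varepsilon$ of both $\beta(f)$ and $\beta(f')$. So $\beta$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:D}]
Let $\lambda<\rho^{-1}$. The space $\Omega_\lambda$ is non-empty by Proposition \ref{p:nonempty}. By Lemma \ref{l:ballistic} and (H1), each of its minimal sets is mapped onto $\partial G$ by $\beta$. By Lemma \ref{l:conical}, the fibre of $\beta$ over a conical point is a single point, which therefore belongs to every minimal set. So there is only one minimal set $Y_\lambda$, and $\beta$ restricts to the required map. If $G$ is hyperbolic, then all points are conical and $\beta$ is a homeomorphism.

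At level $\rho^{-1}$ we have already seen that there is exactly one minimal set, namely that of $\cS_{1/\rho}$. If $G$ is hyperbolic and $\mu$ is symmetric, then by Gou\"ezel's theorem \cite{Gou14} the Martin boundary at the spectral radius is equivariantly homeomorphic to $\partial G$. Its Martin kernels form a minimal closed invariant subset of $\cS_{1/\rho}$, which must be $Y_{1/\rho}$.

In all cases the quotient is given by Proposition \ref{p:homogeneous}.
\end{proof}

We finish by showing that Theorem \ref{t:D} does not extend to level zero.

\begin{Exl}\label{e:zero}
Let $r\geq2$, and let $G$ be the free product of the free group on $a_1,\dots,a_r$ with a cyclic group $\langle s\rangle$ of order $2r+1$. This group is virtually free. With exponents of $s$ read modulo $2r+1$, put
$$
\Sigma_l=\{a_l,\ a_ls^l\}\cup\{\,s^ia_ls^j\mid i\not\equiv0,-l,\ j\text{ arbitrary}\,\}\qquad(1\leq l\leq r).
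$$
Let $\mu$ be uniform on $\Sigma=\{e\}\cup\bigcup_l(\Sigma_l\cup\Sigma_l^{-1})$. The walk is symmetric and aperiodic. Fix $l$, and consider words in the alphabet $\Sigma$.

First, $a_l^N$ is represented by only one word of length $N$. Indeed, counting the exponent of $a_l$ shows that all letters lie in $\Sigma_l$. By the normal form in a free product, the first letter is $a_l$ or $a_ls^l$. The latter is impossible, because no letter of $\Sigma_l$ begins with $s^{-l}$. Now use induction on $N$.

Second, if $g\in\Sigma\setminus\{a_l\}$, then $ga_l^N$ is represented by at least $N$ words of length $N+1$. This is clear for $g=e$. For any other $g$ there is $i\not\equiv0,-l$ with $gs^{-i}\in\Sigma$. For $g=a_{l'}$ with $l'\neq l$ take $i=-l'$, and for $g=a_{l'}s^{l'}$ take $i=l'$. In the remaining cases at least $2r-1\geq3$ residues $i$ satisfy $gs^{-i}\in\Sigma$, and only two are excluded. We then have the $N$ words
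$$
ga_l^N=(gs^{-i})\,(s^ia_ls^{-i})^j\,(s^ia_l)\,a_l^{N-1-j}\qquad(0\leq j<N).
$$

Put $v=(a_l,1)$ and $h^N=K_{v^N}$. For $j<N$ and $g\in\Sigma\setminus\{a_l\}$, these two counts give
$$
\omega_{h^N}(v^j,v^{j+1})=1,\qquad\omega_{h^N}\big(v^j,v^j(g,1)\big)=0,\qquad\omega_{h^N}\big(v^j(g,1)^{-1},v^j\big)\leq\frac1{N-j}.
$$
By \eqref{eq:convex}, the support of a kernel in $\Omega$ is connected by steps of time length one. Hence $h^N$ converges to the kernel $h_l$ with support $\langle v\rangle$ and $h_l(v^j)=|\Sigma|^j$. Since $h_l\cdot v=h_l$, the singletons $\{h_1\},\dots,\{h_r\}$ are $r$ distinct minimal sets of level zero. The groupoid over $G\times\{h_l\}$ is the equivalence relation on $G$ whose classes are the cosets $x\langle a_l\rangle$. So
$$
\T_{\{h_l\}}\cong\bigoplus_{G/\langle a_l\rangle}\bK(\ell^2(\bZ)),
$$
which has no quotient isomorphic to $C(\partial G\times\bT)\otimes\bK(\ell^2(G))$.
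\end{Exl}

\begin{Ques}
Can a finitely supported random walk on a hyperbolic group have infinitely many smallest equivariant quotients of level zero?
\end{Ques}

\end{document}
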